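# Convex extensions with prescribed subdifferentials and no avoidable singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Ferrera, Gómez-Gil and Mudarra characterized the data on a subset of a Banach space that admit a continuous convex extension with prescribed subdifferentials. Under the same conditions on the data, we construct an extension that is smooth wherever its value is not forced. It is Gâteaux differentiable there in separable spaces, $C^1$ in reflexive spaces and spaces with separable dual, and real analytic in finite dimensions. We deduce a $C^1$ convex Whitney theorem for arbitrary subsets of reflexive spaces and spaces with separable dual. We also show that Fréchet smooth norms extend from subspaces of such spaces. Finally, we construct a Lipschitz convex function on $\ell_2$ at infinite uniform distance from every $C^2$ convex function. This answers a question of Azagra and shows that $C^1$ cannot be replaced by $C^2$ in our theorem.

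## 1. Introduction

Let $X$ be a real Banach space. Affine functions are always continuous, and $a'\in X^*$ denotes the slope of $a$. The *data* are a nonempty set $E\subset X$, a function $f:E\to\mathbb R$, and nonempty convex $w^*$-compact sets $G(y)\subset X^*$ for $y\in E$.

An *extension* is a continuous convex $F:X\to\mathbb R$ with $F=f$ and $\partial F\supset G$ on $E$. It is *exact* if $\partial F=G$ on $E$. Put
$$\mathcal A=\{f(y)+y^*(\cdot-y):y\in E,\ y^*\in G(y)\},\qquad m=\sup_{a\in\mathcal A}a,\qquad L=\sup_{a\in\mathcal A}\|a'\|.$$
The conditions of [1] read as follows.

- **(C)** $a\le f$ on $E$ for every $a\in\mathcal A$.
- **(GEX)** If $a_n\in\mathcal A$ and $\|a_n'\|\to\infty$, then $a_n(x)\to-\infty$ for every $x\in X$.
- **(CS)** If $x\in E$, the $a_n\in\mathcal A$ have bounded slopes, and $a_n(x)\to f(x)$, then $G(x)$ meets the $w^*$-closure of $\{a_n'\}_n$.

### Previous results

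**Theorem 0** ([1], main theorem and its proof). *An extension exists if and only if* (C) *and* (GEX) *hold, and then $m$ is the least one. An exact extension exists if and only if* (CS) *also holds, and then $m$ is exact.*

This gives no smoothness outside $E$. For finite single-valued data, for example, $m$ is piecewise affine. The best results I know on smooth extensions are the following.

- **Single-valued data in $\mathbb R^d$.** Azagra and Mudarra [5] characterized the data with a $C^1$ extension. Mudarra [16] obtained the sharp Lipschitz constant $L$. Both papers can also prescribe the directions of coercivity of the extension, which we do not consider.
- **Single-valued data in infinite dimensions.** The $C^1$ problem was solved for *compact* $E$: in Hilbert spaces by Azagra and Mudarra [6], and in superreflexive spaces, with the sharp constant, by Deck and Mudarra [9]. For noncompact sets, these papers treat classes whose derivatives are uniformly continuous on bounded sets.
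- **Subspaces.** Nonconvex $C^1$ extensions from subspaces were constructed in [3, 13]. Zizler [18] showed that a Gâteaux smooth norm on a subspace of a separable space need not have a Gâteaux smooth extension. To my knowledge, the corresponding question for Fréchet smooth norms in spaces with separable dual has remained open; see [10, Chapter II] for background.
- **Approximation.** If $X$ has a locally uniformly rotund (LUR) dual norm, continuous convex functions are uniform limits of $C^1$ convex functions [4]. Whether higher smoothness is possible in Hilbert space was asked in [2] and in [4, Open Problems 1.4 and 1.5].

### New results

Assume (C) and (GEX), and define
$$M=\sup\{a\text{ affine}:a\le f\text{ on }E\},\qquad K=\{x\in X:m(x)=M(x)\}.$$
Thus $M:X\to(-\infty,\infty]$ is the lower semicontinuous (lsc) convex envelope of $f$. The set $K$ is closed, and $E\subset K\subset\overline{\operatorname{conv}}\,E$. Every extension lies between $m$ and $M$, so all extensions agree on $K$.

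We say that $X$ has property $(R^*)$, respectively $(LUR^*)$, if it has an equivalent norm whose dual norm is strictly convex, respectively LUR. Separable spaces have $(R^*)$. Reflexive spaces and spaces with separable dual have $(LUR^*)$; see [10, Chapters II and VII].

A function is *essentially coercive* if it dominates $\ell+\delta\|\cdot\|$ on its domain, for some affine $\ell$ and some $\delta>0$. By (C), $f$ is essentially coercive whenever $E$ is bounded.

**Theorem A.** *Assume* (C) *and* (GEX). *There is an extension $F$ which, on $X\setminus K$, satisfies $F>m$ and is*

- **(a)** *Gâteaux differentiable, if $X$ has $(R^*)$;*
- **(b)** *of class $C^1$, if $X$ has $(LUR^*)$;*
- **(c)** *of class $C^k$, $1\le k\le\infty$, if $X$ is separable with an equivalent $C^k$ norm and $f$ is essentially coercive;*
- **(d)** *real analytic, if $\dim X<\infty$.*

*In each case $F$ also has the following properties.*

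1. *$\partial F=\partial m$ on $K$. In particular, $F$ is exact if* (CS) *holds.*
2. *If some extension is Gâteaux differentiable at a point, then so is $F$. In cases* (b)–(d) *the same holds for Fréchet differentiability.*
3. *$F$ is bounded on bounded sets if $m$ is. If $L<L'<\infty$, then $F$ can be chosen $L'$-Lipschitz.*

So a single extension has the smallest possible singular set. The following condition, for $x\in X$, describes that set in terms of the data.

- **$(W_x)$** Let $\mu_n$ be finitely supported probability measures on $E$ whose barycentres converge to $x$, and let $a_n,b_n\in\mathcal A$ have bounded slopes. If $\int(f-a_n)\,d\mu_n\to0$ and $\int(f-b_n)\,d\mu_n\to0$, then $\|a_n'-b_n'\|\to0$.

**Theorem B.** *Let $X$ have $(LUR^*)$ and let $S\subset X$.*

1. *An extension that is Fréchet differentiable at every point of $S$ exists if and only if* (C) *and* (GEX) *hold and $(W_x)$ holds for all $x\in S$. It can be chosen exact if and only if* (CS) *also holds. Taking $S=X$ characterizes the data with a $C^1$ convex extension.*
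2. *Suppose that a $C^1$ extension exists and $L<\infty$. If the dual of the given norm is LUR, or if $E$ is compact, there is a $C^1$ extension with Lipschitz constant exactly $L$.*

*Both statements hold for Gâteaux differentiability, with strict convexity in place of LUR and $w^*$-convergence of $a_n'-b_n'$ in $(W_x)$.*

**Theorem C.** *Let $X$ have $(LUR^*)$ and let $Y\subset X$ be a closed subspace.*

1. *A $C^1$ convex function on $Y$ has a $C^1$ convex extension to $X$ if and only if it has a continuous convex extension. If it is Lipschitz, it has a Lipschitz $C^1$ convex extension.*
2. *Every equivalent Fréchet smooth norm on $Y$ extends to an equivalent Fréchet smooth norm on $X$.*

Continuous convex extensions always exist when $X/Y$ is separable [8]. Hence, if $X^*$ is separable, every $C^1$ convex function on $Y$ has a $C^1$ convex extension.

**Theorem D.** *There is a $1$-Lipschitz convex function $p$ on $\ell_2$ such that $\sup|q-p|=\infty$ for every twice Fréchet differentiable convex $q$. Moreover, there are data in $\ell_2$ with $K=E$ that have a $C^1$ extension, but no extension of class $C^2$ on $\ell_2\setminus E$.*

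The main tool is an insertion theorem, proved in Section 3. It uses Azagra's smooth maxima [2], which were combined with Lipschitz envelopes in [4]. The new feature is that the two barriers may touch.

## 2. Preliminaries

A finite lsc convex function on $X$ is continuous. A continuous convex function that is Fréchet differentiable on an open set is $C^1$ there. We write $u^*$ for the Fenchel conjugate of $u$. We need two further elementary facts.

**(F1)** If $u$ is convex and $u\le p+C$ with $p$ sublinear, then $u(x+h)-u(x)\le p(h)$. Indeed, for $s\ge1$ the left side is at most $(u(x+sh)-u(x))/s$; let $s\to\infty$.

**(F2)** Let $u$ be continuous, convex and $C^k$ off the origin. If $u(0)<c$ and $\{u\le c\}$ is bounded, then the Minkowski functional of $\{u\le c\}$ is $C^k$ off the origin. This follows from the implicit function theorem, since $u'(z)z\ge c-u(0)>0$ when $u(z)=c$.

The next lemma is a form of Šmulyan's criterion.

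**Lemma 1.** *Let $u=\sup_{a\in\mathcal B}a$ be finite on $X$, where $\mathcal B$ is a family of affine functions. Call $(a_n)\subset\mathcal B$ maximizing at $x$ if $a_n(x)\to u(x)$. Such sequences have bounded slopes.*

*The function $u$ is Fréchet (Gâteaux) differentiable at $x$ if and only if $a_n'-b_n'\to0$ in norm (in the $w^*$ topology) for any two maximizing sequences. In that case $a_n'\to u'(x)$ in the same sense.*

*Proof.* Choose $r>0$ and $c$ with $u\le c$ on $B(x,2r)$. Then
$$r\|a'\|\le c-a(z)\qquad(a\in\mathcal B,\ \|z-x\|<r),\tag{1}$$
which proves the first assertion. For $t>0$ and $v\in X$,
$$a_n'(v)\le\frac{u(x+tv)-u(x)}t+\frac{u(x)-a_n(x)}t.$$
If $u$ is differentiable at $x$, let $n\to\infty$ and then $t\to0$, for both $v$ and $-v$. This gives $a_n'(v)\to u'(x)v$, uniformly for $\|v\|\le1$ in the Fréchet case.

If $u$ is not Fréchet differentiable at $x$, there are $\varepsilon>0$ and nonzero $h_n\to0$ with
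$$u(x+h_n)+u(x-h_n)-2u(x)\ge3\varepsilon\|h_n\|.$$
If $u$ is not Gâteaux differentiable at $x$, we can take $h_n=v/n$. Choose $a_n,b_n\in\mathcal B$ within $\varepsilon\|h_n\|$ of $u$ at $x+h_n$ and $x-h_n$ respectively. By (1) their slopes are bounded, so both sequences are maximizing at $x$. But $(a_n'-b_n')(h_n)\ge\varepsilon\|h_n\|$. ∎

We use the theorem of Hájek and Talponen [12]: *on a separable Banach space with an equivalent $C^k$ norm, every equivalent norm can be approximated by $C^k$ norms uniformly on bounded sets.*

**Lemma 2.** *Let $g:X\to\mathbb R$ be Lipschitz and convex, and let $R,\varepsilon>0$. There is a continuous convex $q$, with $q\le g$ on $X$ and $q\ge g-\varepsilon$ on $B(0,R)$, which is*

- (a) *Gâteaux differentiable, if $X$ has $(R^*)$;*
- (b) *$C^1$, if $X$ has $(LUR^*)$;*
- (c) *$C^k$, if $X$ is separable with an equivalent $C^k$ norm and $g$ is essentially coercive;*
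- (d) *$C^\infty$ with positive definite Hessian, if $X=\mathbb R^d$ and $g$ is essentially coercive.*

*In* (a) *and* (b) *we can have $q\ge g-\varepsilon$ on all of $X$.*

*Proof.* (a), (b). This is Moreau regularization. Pass to a norm with the stated dual property, and for $\lambda>0$ put
$$q(x)=\sup_{\xi\in X^*}\psi_x(\xi),\qquad\psi_x(\xi)=\xi(x)-g^*(\xi)-\lambda\|\xi\|^2.$$
Since $g^*(\xi)=\infty$ for $\|\xi\|>\operatorname{Lip}g$, we have $g-\lambda(\operatorname{Lip}g)^2\le q\le g$. The $w^*$-upper semicontinuous function $\psi_x$ attains its maximum at some $\xi$. If $\psi_x(\xi_n)\to q(x)$, convexity of $g^*$ gives
$$0\le\lambda\Big(\frac{\|\xi\|^2+\|\xi_n\|^2}2-\Big\|\frac{\xi+\xi_n}2\Big\|^2\Big)\le\frac{\psi_x(\xi)-\psi_x(\xi_n)}2\to0.$$
In case (b) it follows that $\xi_n\to\xi$ in norm. In case (a) the maximizer is unique. Every $w^*$-cluster point of $(\xi_n)$ is a maximizer, so $\xi_n\to\xi$ in the $w^*$ topology. Apply Lemma 1.

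(c). After subtracting an affine function, assume $g\ge\delta(1+\|\cdot\|)$. On $Z=X\oplus_1\mathbb R$ define
$$P(x,t)=\sup\{a'(x)+t\,a(0):a\text{ affine},\ a\le g,\ a(0)\ge-\Lambda\},\qquad\Lambda=\delta+R\operatorname{Lip}g.$$
Then $P$ is continuous and sublinear, and $P\ge\delta\|\cdot\|$. Also $P(\cdot,1)\le g$, with equality on $B(0,R)$. The formula
$$N(z,s)=\max\{P(z)+s,\ P(-z)-s\}$$
defines an equivalent norm on $Z\oplus\mathbb R$. For large $s_0>0$ we have $N(z,s_0)=P(z)+s_0$ on the bounded set $\{P\le2\}$.

The space $Z\oplus\mathbb R$ has an equivalent $C^k$ norm, being a finite sum of spaces with this property. Given $0<\eta<1/2$, [12] provides a $C^k$ norm $N_1$ such that $u=N_1(\cdot,s_0)-s_0$ satisfies $|u-P|\le\eta$ on $\{P\le2\}$. Since $\{u\le1\}$ is convex and contains $0$,
$$\{P\le1-\eta\}\subset\{u\le1\}\subset\{P\le1+\eta\}.$$
By (F2), the Minkowski functional $Q$ of $\{u\le1\}$ is $C^k$ off the origin. It satisfies $P/(1+\eta)\le Q\le P/(1-\eta)$. Take $q=(1-\eta)Q(\cdot,1)$ with $\eta$ small.

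(d). Mollification gives a $C^\infty$ convex $q_0$ with $g-\varepsilon/2\le q_0\le g$. By hypothesis $g\ge\rho:=\ell+\delta(\sqrt{1+|\cdot|^2}-1)$. Take $q=(1-s)q_0+s\rho$ with $s>0$ small. ∎

For an lsc convex $u$ and $\lambda\ge0$, write
$$u_\lambda=\sup\{a\text{ affine}:a\le u,\ \|a'\|\le\lambda\}.$$
If $u$ is proper and this family is nonempty, $u_\lambda$ is the largest $\lambda$-Lipschitz minorant of $u$. It equals $\inf_z\{u(z)+\lambda\|\cdot-z\|\}$. We have $u_\lambda\uparrow u$ as $\lambda\to\infty$, and $u_\lambda(x)=u(x)$ for large $\lambda$ if $\partial u(x)\ne\emptyset$.

## 3. The insertion theorem

In this section $m$ and $M$ need not come from data.

**Theorem 3.** *Let $m:X\to\mathbb R$ be continuous and convex, let $M\ge m$ be proper, lsc and convex, and put $K=\{m=M\}$. Suppose that $X$ is as in one of the cases* (a)–(d) *of Theorem A. In case* (c)*, suppose also that $M$ is essentially coercive. Then there is a continuous convex $F:X\to\mathbb R$ such that:*

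- (i) *$m\le F\le M$, $F>m$ off $K$, and $F\le m+C(1+\|\cdot\|)$ for some $C$;*
- (ii) *$(F-m)(x+h)=O(\|h\|^N)$ as $h\to0$, for every $x\in K$ and every $N$;*
- (iii) *$F$ has the corresponding regularity on $X\setminus K$.*

*Proof.* In case (d) we assume until Step 6 that $M$ is essentially coercive.

**Step 1: construction.** Fix an affine $a_0\le m$ and an integer $j_0\ge\max\{1,\|a_0'\|\}$. In cases (c) and (d), where $M\ge\ell+\delta\|\cdot\|$, also require $j_0\ge\|\ell'\|+\delta$. For integers $j\ge j_0$ put
$$t_j=2^{-j},\qquad\varepsilon_j=t_j/j,\qquad g_j=(1-t_j)m_j+t_jM_j.$$
Each $g_j$ is Lipschitz and convex. In cases (c) and (d) it is essentially coercive, because $g_j\ge(1-t_j)a_0+t_j(\ell+\delta\|\cdot\|)$. Lemma 2 gives convex functions $q_j$, with the regularity stated there, such that
$$q_j\le g_j-3\varepsilon_j\ \text{ on }X,\qquad q_j\ge g_j-4\varepsilon_j\ \text{ on }B(0,j).$$

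Choose an even convex $\theta_j\in C^\infty(\mathbb R)$ with $\theta_j(t)=|t|$ for $|t|\ge\varepsilon_j$, and set
$$S_j(s,t)=\tfrac12\big(s+t+\theta_j(s-t)\big).$$
This smooth maximum is convex, and its partial derivatives are nonnegative with sum $1$. It satisfies $\max\le S_j\le\max+\varepsilon_j$, and $S_j(s,t)=\max\{s,t\}$ when $|s-t|\ge\varepsilon_j$. Define
$$F_{j_0}=q_{j_0},\qquad F_j=S_j(F_{j-1},q_j),\qquad F=\sup_jF_j.$$
The $F_j$ form an increasing sequence of convex functions with the same regularity as the $q_j$. In case (d) their Hessians are positive definite, since $D^2F_j$ dominates a convex combination of $D^2F_{j-1}$ and $D^2q_j$.

**Step 2: proof of (i).** By induction, $F_n\le\max_{j\le n}\big(q_j+\sum_{i=j}^n\varepsilon_i\big)$. Since $\sum_{i\ge j}\varepsilon_i\le2\varepsilon_j$ and $m_j\le m$,
$$F\le m+\sup_jt_j\big(M_j-m-1/j\big).\tag{2}$$
In particular $F\le m+\frac12(M-m)$. Fix $z$ with $M(z)<\infty$. From $M_j\le M(z)+j\|\cdot-z\|$ and $m\ge a_0$ we obtain
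$$M_j-m\le Cj(1+\|\cdot\|),\tag{3}$$
with $C$ independent of $j$. Hence $F\le m+C(1+\|\cdot\|)$, and $F$ is finite, convex and continuous.

For fixed $x$ and all large $j$ we have $M_j(x)\ge m_j(x)=m(x)$ and
$$F(x)\ge q_j(x)\ge m(x)+t_j\big(M_j(x)-m(x)-4/j\big).\tag{4}$$
Letting $j\to\infty$ gives $F(x)\ge m(x)$. If $x\notin K$, the bracket in (4) is eventually positive, so $F(x)>m(x)$.

**Step 3: regularity off $K$.** Let $x\notin K$. By (4) there are an index $i$, a number $\gamma>0$ and a bounded neighbourhood $V$ of $x$ on which $q_i\ge m+2\gamma$. By (3), for all sufficiently large $j>i$,
$$q_j\le m+Cjt_j(1+\|\cdot\|)\le m+\gamma\ \text{ on }V,\qquad\varepsilon_j\le\gamma.$$
For these $j$ we have $F_{j-1}-q_j\ge\varepsilon_j$ on $V$, so $F_j=F_{j-1}$ on $V$. Thus $F$ coincides with some $F_j$ near $x$. This proves (iii) in cases (a)–(c).

**Step 4: proof of (ii).** Let $x\in K$ and $\xi\in\partial m(x)$, and put $r=(1+\|\xi\|)\|h\|$. Since $M_j(x)\le m(x)$,
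$$(M_j-m)(x+h)\le(j+\|\xi\|)\|h\|\le jr.$$
The number $jr-1/j$ is positive only for $j>r^{-1/2}$. Hence (2) gives, for every $N$,
$$0\le(F-m)(x+h)\le r\sup_{j>r^{-1/2}}j2^{-j}=O(r^N).$$

**Step 5: analyticity.** In case (d), $F$ is $C^\infty$ with positive definite Hessian on $U=\mathbb R^d\setminus K$. Whitney's approximation theorem [17] states that, for any continuous $\eta:U\to(0,\infty)$, there is a real analytic $\widetilde F$ on $U$ with $\|D^i(\widetilde F-F)\|<\eta$ for $i=0,1,2$.

Choose $\eta$ smaller than both $\frac12(F-m)$ and the least eigenvalue of $D^2F$. Put $\widetilde F=m$ on $K$. Then
$$\tfrac12(F-m)\le\widetilde F-m\le\tfrac32(F-m)\le\tfrac34(M-m),$$
so $\widetilde F$ is continuous and satisfies (i)–(iii).

At every point, $\widetilde F$ is locally supported from below by an affine function. On $U$ this follows from $D^2\widetilde F>0$. On $K$ it follows from $\widetilde F\ge m$, with equality at the point.

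This implies convexity. Otherwise, on some segment, $\widetilde F$ minus its chord has a positive maximum. At the last point where this maximum is attained, the local supporting line of the difference must be horizontal. The difference is then constant near that point, a contradiction. So we may replace $F$ by $\widetilde F$.

**Step 6: removing coercivity in (d).** Subtract a linear function from $m$ and $M$ so that $0$ is in the relative interior of $\operatorname{dom}M^*$. Let $V=\operatorname{span}(\operatorname{dom}M^*)$. Every affine minorant of $m$ or $M$ has slope in $V$, so both functions factor through the orthogonal projection $\pi$ onto $V$.

If $V=\{0\}$, take $F=(m+M)/2$. Otherwise $M^*$ is bounded near $0$ in $V$, so $M|_V$ is essentially coercive. Apply Steps 1–5 on $V$ and compose with $\pi$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* By Theorem 0, $m$ is an extension. If $f$ is essentially coercive, so is $M$. Let $F$ be given by Theorem 3. Since $m\le F\le M$ and $m=M=f$ on $E$, the function $F$ is an extension. By (ii), $F$ and $m$ have the same directional derivatives at points of $K$. With Theorem 0 this proves assertion 1.

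Assertion 2 needs proof only at points $x\in K$. Let $H$ be an extension that is differentiable at $x$, and let the affine function $a$ support $m$ at $x$. Then $a\le m\le H$, with equality at $x$. So $m$ is differentiable at $x$ in the same sense as $H$, and by (ii) so is $F$.

The first part of assertion 3 follows from (i). For the second, we apply Theorem 3 to the pair $m\le M_{L'}$, after two checks.

- The contact set is still $K$. If $x\notin K$, choose an affine $b\le M$ with $b(x)>m(x)$, and let $a$ support $m$ at $x$. Since $\|a'\|\le L$, we have $(1-t)a+tb\le M_{L'}$ for small $t>0$. Hence $M_{L'}(x)>m(x)$.
- In case (c), $M_{L'}$ is essentially coercive. It dominates $(1-t)a+t(\ell+\delta\|\cdot\|)$ for $a\in\mathcal A$ and small $t>0$.

The resulting $F\le M_{L'}$ is $L'$-Lipschitz by (F1), and the preceding arguments apply to it unchanged. ∎

**Lemma 4.** *Assume* (C) *and* (GEX). *Then $(W_x)$ holds if and only if $x\notin K$ or $m$ is Fréchet differentiable at $x$. The same is true for the $w^*$ version and Gâteaux differentiability.*

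*Proof.* The epigraph of $M$ is the closed convex hull of the epigraph of $f$. Hence $M(x)\le\liminf\int f\,d\mu_n$ whenever the barycentres $x_n$ of $\mu_n$ tend to $x$. If $M(x)<\infty$, some such sequence satisfies $\int f\,d\mu_n\to M(x)$. Also, if the $a_n$ have bounded slopes, then
$$\int a_n\,d\mu_n=a_n(x_n)=a_n(x)+o(1).$$

Suppose that $\mu_n,a_n,b_n$ satisfy the hypotheses of $(W_x)$. Then
$$M(x)\le\liminf\int f\,d\mu_n=\liminf a_n(x)\le\limsup a_n(x)\le m(x).$$
So $x\in K$ and $(a_n)$ is maximizing at $x$. The same holds for $(b_n)$.

Conversely, let $x\in K$, and choose $\mu_n$ with $x_n\to x$ and $\int f\,d\mu_n\to m(x)$. Any two sequences in $\mathcal A$ that are maximizing at $x$ have bounded slopes, so they satisfy the hypotheses of $(W_x)$ with these $\mu_n$. Lemma 1 completes the proof. ∎

*Proof of Theorem B.* (1) Conditions (C) and (GEX), and (CS) for exactness, are necessary by Theorem 0. We saw above that if an extension is differentiable at $x\in K$, then so is $m$. Hence $(W_x)$ is necessary by Lemma 4.

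Conversely, the extension in Theorem A is differentiable off $K$, and at each point of $K$ where $m$ is differentiable. By Lemma 4 these points include $S$.

(2) By (1) and Lemma 4, $m$ is differentiable at every point of $K$. Apply Theorem 3 to $m\le M_L$. The resulting extension is $L$-Lipschitz by (F1), and no extension has a smaller constant. It remains to show that $m$ is differentiable at each $x\notin K$ with $m(x)=M_L(x)$.

Suppose first that the dual norm is LUR. Choose an affine $b\le M$ with $b(x)>m(x)$. We claim that any affine functions $c_n\le m$ with $c_n(x)\to m(x)$ satisfy $\|c_n'\|\to L$.

Indeed, $\|c_n'\|\le L$ because $m$ is $L$-Lipschitz. Suppose $\|c_n'\|\le L-\gamma$ along a subsequence, with $\gamma>0$. Then $(1-t)c_n+tb\le M_L$ along that subsequence, for a fixed small $t>0$. This gives $M_L(x)>m(x)$, a contradiction.

Now let $a$ support $m$ at $x$, and let $(a_n)$ be maximizing at $x$. Apply the claim to $a$, to $a_n$ and to $(a+a_n)/2$. The LUR property gives $a_n'\to a'$, and Lemma 1 applies. If the dual norm is only strictly convex, the claim puts the convex set $\partial m(x)$ in a sphere, so it is a singleton.

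Suppose instead that $E$ is compact. Then $\operatorname{dom}M$ is relatively compact, so $M_L(x)=M(z)+L\|x-z\|$ for some $z$. Every sequence in $\mathcal A$ that is maximizing at $x$ satisfies
$$m(z)\ge a_n(z)\ge a_n(x)-L\|x-z\|\to M(z).$$
Thus $z\in K$ and the sequence is maximizing at $z$. Since $m$ is differentiable at $z$, Lemma 1 shows that it is differentiable at $x$. ∎

**Remarks.**

1. *Compact sets.* Let $E$ be compact and let $G$ be single-valued and continuous. Assume (C) and the condition of [6, 9]:
$$f(z)=f(y)+G(y)(z-y)\implies G(z)=G(y).$$
Given sequences as in $(W_x)$, choose $z_n\in E$ with $(2f-a_n-b_n)(z_n)\to0$. Along any subsequence on which $z_n$ and the base points of $a_n,b_n$ converge, both slopes tend to $G(\lim z_n)$. So $(W_x)$ holds. Thus Theorem B contains the $C^1$ theorems for compact sets in [6, 9] and extends them to all spaces with $(LUR^*)$.

2. *Measures are needed, and $K$ cannot be replaced by $\overline E$.* In $\mathbb R\oplus\ell_2$, let $E=\{((-1)^n/n,\pm e_n):n\ge1\}$, with the values and derivatives of $(t,y)\mapsto|t|$. This set is bounded and uniformly discrete. The data satisfy (C), (GEX), (CS), and every $(W_x)$ restricted to Dirac masses. Averaging the two points with index $n$ shows that $(W_0)$ fails. Every extension is therefore singular at $0\notin\overline E$.

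3. *For separable $X$, the hypotheses on the space in* (b) *and* (c) *are necessary.* Take $E=\{0\}$, $f(0)=0$ and $G(0)$ the dual unit ball, so that $K=\{0\}$. If an extension $F$ is $C^k$ off $0$, then (F2), applied to $F(x)+F(-x)$, gives an equivalent $C^k$ norm. A separable space with a $C^1$ norm has separable dual [10, Chapter II].

## 5. Proof of Theorem C

We use the Bartle–Graves theorem [7]: *a surjective bounded operator between Banach spaces has a continuous right inverse.* It gives a norm-continuous map $\sigma:Y^*\to X^*$ with $\sigma(\eta)|_Y=\eta$. Subtracting $\sigma(0)$, we may assume $\sigma(0)=0$. Such liftings of derivatives are also used for nonconvex extensions in [3, 13].

(1) Let $f\in C^1(Y)$ be convex, with a continuous convex extension $H$. Give $D=f'(Y)\subset Y^*$ the norm topology. The conjugate $f^*$ is finite and lsc on $D$.

For each $\eta\in D$, choose $y\in Y$ with $f'(y)=\eta$, and choose $\xi_\eta\in\partial H(y)$. Then $\xi_\eta|_Y=\eta$ and $\xi_\eta-f^*(\eta)\le H$ on $X$. The sets
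$$V_\eta=\{\zeta\in D:\|\sigma(\zeta-\eta)\|<1,\ f^*(\zeta)>f^*(\eta)-1\}$$
form an open cover of the metric space $D$. Take a locally finite continuous partition of unity $(\varphi_\eta)$ subordinate to it, and put
$$\tau(\zeta)=\sum_\eta\varphi_\eta(\zeta)\big(\xi_\eta+\sigma(\zeta-\eta)\big),\qquad a_\zeta=\tau(\zeta)-f^*(\zeta).$$
Then $\tau:D\to X^*$ is norm-continuous, $\tau(\zeta)|_Y=\zeta$, and $a_\zeta\le H+\|\cdot\|+1$ on $X$. The restrictions $a_\zeta|_Y$ are exactly the tangent affine functions of $f$. Hence $m=\sup_{\zeta\in D}a_\zeta$ is finite, continuous and convex, and $m|_Y=f$.

Let $(a_{\zeta_n})$ be maximizing at $y\in Y$. Lemma 1, applied in $Y$, gives $\zeta_n\to f'(y)$. Therefore $a_{\zeta_n}'=\tau(\zeta_n)\to\tau(f'(y))$. Lemma 1, now applied in $X$, shows that $m$ is Fréchet differentiable at $y$.

Apply Theorem 3(b) with $M=f$ on $Y$ and $M=\infty$ elsewhere, so that $K=Y$. The resulting $F$ extends $f$. It is Fréchet differentiable off $Y$ by (iii) and at points of $Y$ by (ii). Thus $F\in C^1(X)$.

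If $f$ is Lipschitz, take $H=\inf_{y\in Y}\{f(y)+\operatorname{Lip}(f)\|\cdot-y\|\}$. Then (i) gives $F\le C(1+\|\cdot\|)$, so $F$ is Lipschitz by (F1).

(2) Give $X$ an equivalent norm with LUR dual norm. The dual of $X/Y$ is $Y^\perp$, whose norm is LUR. So the quotient norm is Fréchet smooth, and $\operatorname{dist}(\cdot,Y)^2$ is $C^1$.

Let $|\cdot|$ be the given norm on $Y$. By (1), $f=\sqrt{1+|\cdot|^2}$ has a Lipschitz $C^1$ convex extension $F$. Replacing $F$ by $(F(x)+F(-x))/2$, we may assume that it is even. Then $F\ge F(0)=1$. Put
$$B=\{x\in X:F(x)+\operatorname{dist}(x,Y)^2\le\sqrt2\}.$$
If $x\in B$, there is $y\in Y$ with $\|x-y\|<1$, and then $|y|\le F(y)\le\sqrt2+\operatorname{Lip}F$. Thus $B$ is a bounded, symmetric, convex neighbourhood of $0$. Moreover $B\cap Y=\{y:|y|\le1\}$. By (F2), the Minkowski functional of $B$ is the required norm. ∎

## 6. Proof of Theorem D

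On $\Omega=\{(j,i):j,i\ge1\}$, let $\mu$ give mass $2^{-j}$ to the point $(j,i)$. Then $\mathcal H=L_2(\mu)$ is isometric to $\ell_2$. Define
$$p(v)=\sup\Big\{\int_A|v|\,d\mu:\mu(A)\le1\Big\}.$$
This is a seminorm with $p\le\|\cdot\|$, and $p(1_A)=1$ when $\mu(A)=1$.

**Lemma 5.** *There is no infinite-dimensional subspace of $\mathcal H$ on which $p$ is equivalent to $\|\cdot\|$.*

*Proof.* Suppose $p\ge4c\|\cdot\|$ on such a subspace $W$, where $0<c\le1/4$. Fix integers $b>c^{-4}$ and $J>c^{-2}$, and put $N=b^J$.

Choose inductively unit vectors $w_1,\dots,w_N\in W$ and unit vectors $u_1,\dots,u_N$ with disjoint finite supports, such that $\|u_n-w_n\|\le c/(2\sqrt N)$. To do so, take $w_n$ vanishing on the earlier supports, and let $u_n$ be a normalized truncation of it. For $v=\sum\alpha_nu_n$ and $w=\sum\alpha_nw_n$ we have $\|v-w\|\le\frac c2\|v\|$. Therefore
$$p(v)\ge4c\|v\|-2\|v-w\|\ge3c\|v\|.$$

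For such a $v\ne0$, the part of $v$ where $|v|<c\|v\|$ has $p$-value at most $c\|v\|$. So does the part where $|v|>\|v\|/c$, since its $L_1$ norm is at most $c\|v\|$. The remaining part has $p$-value at least $c\|v\|$, and so
$$\int_{\{c\|v\|\le|v|\le\|v\|/c\}}v^2\,d\mu\ge c^2\|v\|^2.\tag{5}$$

Let $u=u_1+\dots+u_N$. For $1\le s\le J$, split the $u_n$ into groups of size $b^s$ and apply (5) to the sum of each group. Adding the results gives
$$\int_{\{|u|\in I_s\}}u^2\,d\mu\ge c^2N,\qquad I_s=[\,cb^{s/2},\ b^{s/2}/c\,].$$
The intervals $I_s$ are disjoint because $b>c^{-4}$. Hence $N=\|u\|^2\ge Jc^2N>N$, a contradiction. ∎

**Proposition 6.** *No twice Fréchet differentiable convex $q:\mathcal H\to\mathbb R$ satisfies both $\sup(q-p)<\infty$ and $|q-p|\le1/5$ on the closed unit ball.*

*Proof.* Suppose that $q$ does. By (F1), $q(x+h)-q(x)\le p(h)$ for all $x,h$.

*Every Hessian $T=D^2q(x)$ is compact.* The operator $T$ is self-adjoint and nonnegative. If it is not compact, the spectral theorem gives $\gamma>0$ and an infinite-dimensional subspace $W$ on which $\langle Th,h\rangle\ge2\gamma\|h\|^2$. By Taylor's formula, there is $r>0$ such that all $h\in W$ with $\|h\|=r$ satisfy
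$$\gamma r^2\le q(x+h)+q(x-h)-2q(x)\le2p(h).$$
This contradicts Lemma 5.

We now take small steps in weakly null directions, in the spirit of Kurzweil's classical argument [14]; see also [11]. Consider the sets $A\subset\Omega$ with
$$\mu(A)\le1,\qquad q(1_A)\le q(0)+\tfrac12\mu(A).\tag{6}$$
The empty set satisfies (6). Since $\Omega$ is countable and $q$ is continuous, the union of a chain of such sets also satisfies (6). By Zorn's lemma there is a maximal one, $A$.

Suppose $\mu(A)<1$. Choose $j$ so large that $2^{-j}\le1-\mu(A)$ and the second-order Taylor remainder of $q$ at $1_A$ is at most $\|h\|^2/4$ when $\|h\|^2=2^{-j}$. The vectors $h_i=1_{\{(j,i)\}}$ have $\|h_i\|^2=2^{-j}$ and tend weakly to $0$. Since the Hessian is compact,
$$\limsup_iq(1_A+h_i)\le q(1_A)+\tfrac14\,2^{-j}.$$
Only finitely many of the points $(j,i)$ lie in $A$. So for large $i$ the strictly larger set $A\cup\{(j,i)\}$ satisfies (6), contrary to maximality.

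Thus $\mu(A)=1$, and
$$\tfrac45\le q(1_A)\le q(0)+\tfrac12\le\tfrac7{10},$$
which is absurd. ∎

*Proof of Theorem D.* Suppose $q$ is convex and twice Fréchet differentiable, with $\sup|q-p|<\infty$. Then $q(\lambda\,\cdot)/\lambda$ contradicts Proposition 6 for large $\lambda$.

For the second assertion, Lemma 2(b) gives a $C^1$ convex $g$ with $p-1\le g\le p$. In $\mathcal H\oplus_2\mathbb R$, take $E=\mathcal H\times\{-1,1\}$, with the values and derivatives of the $C^1$ convex function $g(x)+t^2$. Then
$$m(x,t)=g(x)+2|t|-1,\qquad M(x,t)=\begin{cases}g(x)+1,&|t|\le1,\\ \infty,&|t|>1.\end{cases}$$
Hence $K=E$, and every extension $F$ satisfies $|F(\cdot,0)-p|\le2$. By the first assertion, $F(\cdot,0)$ is not $C^2$. ∎

In particular, the coercivity hypothesis in Theorem A(c) cannot be dropped for any $k\ge2$, even in $\ell_2$. Theorem D and Proposition 6 answer Open Problems 1.4 and 1.5 of [4] in the negative. The obstruction is specific to convex approximants, since every Lipschitz function on $\ell_2$ is a uniform limit of real analytic Lipschitz functions [15].

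## References

1. D. Azagra, J. Ferrera, J. Gómez-Gil, C. Mudarra, *Extensions of convex functions with prescribed subdifferentials*, arXiv:1811.05538.
2. D. Azagra, *Global and fine approximation of convex functions*, Proc. London Math. Soc. 107 (2013), 799–824; arXiv:1201.4760.
3. D. Azagra, R. Fry, L. Keener, *Smooth extensions of functions on separable Banach spaces*, arXiv:0906.2989.
4. D. Azagra, C. Mudarra, *Global approximation of convex functions by differentiable convex functions on Banach spaces*, arXiv:1411.0471.
5. D. Azagra, C. Mudarra, *Global geometry and $C^1$ convex extensions of 1-jets*, Anal. PDE 12 (2019), 1065–1099.
6. D. Azagra, C. Mudarra, *Convex $C^1$ extensions of 1-jets from compact subsets of Hilbert spaces*, C. R. Math. 358 (2020), 551–556.
7. R. G. Bartle, L. M. Graves, *Mappings between function spaces*, Trans. Amer. Math. Soc. 72 (1952), 400–413.
8. J. Borwein, V. Montesinos, J. Vanderwerff, *Boundedness, differentiability and extensions of convex functions*, J. Convex Anal. 13 (2006), 587–602.
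9. T. Deck, C. Mudarra, *Differentiable convex extensions with sharp Lipschitz constants*, arXiv:2512.13324.
10. R. Deville, G. Godefroy, V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.
11. P. Hájek, M. Johanis, *Smooth Analysis in Banach Spaces*, De Gruyter, 2014.
12. P. Hájek, J. Talponen, *Smooth approximations of norms in separable Banach spaces*, arXiv:1105.6046.
13. M. Jiménez-Sevilla, L. Sánchez-González, *Smooth extension of functions on a certain class of non-separable Banach spaces*, arXiv:1002.4147.
14. J. Kurzweil, *On approximation in real Banach spaces*, Studia Math. 14 (1954), 214–231.
15. D. Azagra, R. Fry, L. Keener, *Real analytic approximation of Lipschitz functions on Hilbert space and other Banach spaces*, arXiv:1005.1050.
16. C. Mudarra, *The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions*, arXiv:2602.05642.
17. H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
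18. V. Zizler, *Smooth extensions of norms and complementability of subspaces*, Arch. Math. 53 (1989), 585–589.
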